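\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{sat}{Theorem}[section]
\newtheorem{lem}[sat]{Lemma}
\newtheorem{kor}[sat]{Corollary}
\newtheorem{prop}[sat]{Proposition}
\newtheorem{bei}{Example}
\newtheorem{quest}{Question}
\newtheorem*{claim}{Claim}
\newtheorem*{namedtheorem}{\theoremname}
\newcommand{\theoremname}{}
\newenvironment{named}[1]{\renewcommand{\theoremname}{#1}\begin{namedtheorem}}{\end{namedtheorem}}
\theoremstyle{remark}
\newtheorem*{bem}{Remark}
\numberwithin{equation}{section}

\newcommand{\BC}{\mathbb C}\newcommand{\BH}{\mathbb H}\newcommand{\BR}{\mathbb R}
\newcommand{\BQ}{\mathbb Q}\newcommand{\BZ}{\mathbb Z}
\newcommand{\CX}{\mathcal X}\newcommand{\CZ}{\mathcal Z}
\newcommand{\bG}{\mathbf G}
\newcommand{\fa}{\mathfrak a}\newcommand{\fb}{\mathfrak b}\newcommand{\fe}{\mathfrak e}
\newcommand{\ff}{\mathfrak f}\newcommand{\fg}{\mathfrak g}\newcommand{\fh}{\mathfrak h}
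\newcommand{\fn}{\mathfrak n}\newcommand{\fp}{\mathfrak p}\newcommand{\fq}{\mathfrak q}
\newcommand{\fs}{\mathfrak s}\newcommand{\fv}{\mathfrak v}
\newcommand{\D}{\partial}\newcommand{\bs}{\backslash}
\DeclareMathOperator{\SL}{SL}\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Isom}{Isom}\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\rank}{rank}\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\Stab}{Stab}\DeclareMathOperator{\Hess}{Hess}

\begin{document}

\title{Which totally geodesic submanifolds are peripheral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which totally geodesic submanifolds of finite volume in a neat locally symmetric manifold can be homotoped out of every compact set. This includes periodic flats of every dimension. Those which cannot be so homotoped meet every spine, even after a homotopy.
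\end{abstract}
\maketitle

\section{Introduction}
Let $M=\Gamma\bs S$ be a {\em locally symmetric manifold}. For us this always means that $S$ is a symmetric space of non-compact type and that $\Gamma\subset\Isom(S)$ is a torsion free lattice. A map with target $M$ is called {\em peripheral} if it can be homotoped off any given compact set, and a {\em spine} of $M$ is a compact deformation retract. Spines exist because $M$ is the interior of a compact manifold.

Pettet and Souto \cite{PS} showed that maps from complexes of dimension less than $\rank_\BQ(M)$ are always peripheral, while periodic flats of dimension $\rank_\BR(M)$ never are. The second result, their main theorem, rests on a covering theorem of McMullen \cite{McMullen}. McMullen's method was developed in \cite{LSW,Solan} and then by Solan and Tamam \cite{ST}, who answered the questions asked in \cite{PS}. They proved, for arithmetic lattices, that every deformation retract meets every bounded perturbation of a maximal flat, periodic or not. They proved the same for flats of dimension at least $\rank_\BQ(M)$ whose direction lies in a certain Zariski open set, and showed by example that some restriction is needed. Leaving homotopies aside, Zhang and Zhang \cite{ZZ}, extending a theorem of Tomanov and Weiss \cite{TW}, characterized the reductive groups all of whose orbits meet a fixed compact set.

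These results do not give a criterion for a given periodic flat of intermediate dimension to be peripheral, and those which allow homotopies concern only flats. Our goal is to give such a criterion for all {\em totally geodesic submanifolds} of finite volume, meaning totally geodesic isometric immersions $\phi:N\to M$ of complete connected manifolds of finite volume. We allow $N$ to be non-compact and to have a local euclidean factor.

We state the answer for neat lattices (see section \ref{sec:neat}); every $M$ has a neat finite cover. We write $\Delta$ for the rational Tits building of $M$, which has dimension $\rank_\BQ(M)-1$, and $\Delta^{\Lambda}$ for the fixed point set of a subgroup $\Lambda\subset\Gamma$. The empty set has dimension $-1$, and $\cd$ stands for cohomological dimension.

\begin{sat}\label{main}
Let $M=\Gamma\bs S$ be a neat locally symmetric manifold, $\phi:N\to M$ a totally geodesic submanifold of finite volume, and $\Lambda=\pi_1(N)\subset\Gamma$. The following are equivalent:
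\begin{enumerate}
\item $\phi$ is peripheral.
\item $\phi$ is homotopic to a map whose image misses some spine of $M$.
\item There is a normal subgroup $\Lambda_1\subset\Lambda$ with
$$\cd(\Lambda/\Lambda_1)\le\dim\Delta^{\Lambda_1}.$$
\end{enumerate}
If $\Gamma$ is an arithmetic subgroup of a connected semisimple $\BQ$-group $\bG$, then the inequality in (3) is equivalent to
$$\cd(\Lambda/\Lambda_1)<\rank_\BQ\CZ_{\bG}(\Lambda_1),$$
where $\CZ_\bG(\Lambda_1)$ is the centralizer of $\Lambda_1$.
\end{sat}

For $\Lambda_1=1$, condition (3) says that $N$ is of small dimension, and for $\Lambda_1=\Lambda$ it says that $\Lambda$ lies in a proper rational parabolic subgroup. Thus, the only way to be peripheral is to combine these two mechanisms. For flats we obtain:

\begin{kor}\label{kor:flat}
A $d$-dimensional periodic flat with fundamental group $\Lambda$ in a neat locally symmetric manifold is peripheral if and only if there is a simplex $\sigma$ of $\Delta$ with
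$$\dim\sigma+\rank_\BZ\Stab_\Lambda(\sigma)\ge d.$$
\end{kor}

For irreducible submanifolds the two mechanisms cannot be mixed:

\begin{kor}\label{kor:irr}
In the setting of Theorem \ref{main}, suppose that $N$ has no local euclidean factor and is not finitely covered by a product. Then $\phi$ is peripheral if and only if $\Lambda$ fixes a vertex of $\Delta$ or
$$\dim N-\rank_\BQ(N)<\rank_\BQ(M).$$
\end{kor}

\begin{bei}
Let $M=\Gamma\bs\SL_m\BR/\SO_m$ with $\Gamma\subset\SL_m\BZ$ neat of finite index and $m\ge5$. A rational quadratic form of signature $(a,b)$, where $a\ge b\ge1$ and $a+b=m$, determines an irreducible totally geodesic submanifold $N$ of dimension $ab$. Its $\BQ$-rank is the Witt index $r$, with $1\le r\le b$, and $\pi_1(N)$ acts irreducibly on $\BQ^m$. Hence $N$ is peripheral exactly when $(a-1)(b-1)<r$, that is, when $b=1$. For $b\ge2$ no homotopy moves $N$ off the well-rounded retract \cite{Ash}, although every periodic flat in $N$ is peripheral in $M$.
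\end{bei}

Our method does not require periodicity. Let $Y\subset S$ be any complete totally geodesic submanifold. A {\em bounded perturbation} of $Y$ is a continuous map $f:Y\to S$ with $\sup_y d(y,f(y))<\infty$. We say that $Y$ is {\em boundedly peripheral} if the preimage in $S$ of each compact subset of $M$ is missed by some bounded perturbation. Every vertex $v$ of $\Delta$ has a {\em height} $h_v:S\to\BR$, whose level sets are horospheres; see section \ref{sec:heights}.

\begin{sat}\label{bounded}
Let $M=\Gamma\bs S$ be any locally symmetric manifold and $Y\subset S$ a complete totally geodesic submanifold. Suppose that a bounded perturbation of $Y$ misses the preimage of a spine. Then there are a Riemannian splitting $Y=Y_1\times Y_2$ and a simplex $\sigma$ of $\Delta$ such that $\dim\sigma=\dim Y_2$ and the heights of all vertices of $\sigma$ are constant along $Y_1$.
\end{sat}

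Either factor may be a point. In two cases this necessary condition is also sufficient:

\begin{kor}\label{kor:bounded}
Suppose that $Y$ is de Rham irreducible or that $\rank_\BQ(M)=1$. Then $Y$ is boundedly peripheral if and only if $\dim Y<\rank_\BQ(M)$ or some height $h_v$ is constant on $Y$.
\end{kor}

Theorem \ref{bounded} also identifies the exact set of directions for which the theorem of Solan and Tamam holds in $M$ (Corollary \ref{kor:type}). In particular it contains the main theorem of \cite{PS}.

\begin{bem}
Neatness cannot be dropped from Theorem \ref{main}; we give an example in section \ref{sec:final}. For a general $M$, the theorem applied in neat finite covers determines which $N$ have a peripheral finite cover. For reducible $Y$ without a lattice of symmetries we do not obtain a complete criterion.
\end{bem}

Let us outline the proof that (2) implies (3), assuming that $N=\Lambda\bs Y$ is compact. We use convexity in place of a covering theorem. Call $y\in Y$ {\em balanced} if it is a critical point of the restriction to $Y$ of a convex combination of the heights of the vertices of some simplex. A degree argument shows that a single point which is not balanced forces $N$ to meet every spine. If every point is balanced, then one simplex $\sigma$ accounts for a set of positive measure. We show that this can only happen if $Y=Y_1\times Y_2$, with the heights of $\sigma$ constant along $Y_1$ and providing local coordinates on $Y_2$. It follows that $\Lambda$ acts discretely on $Y_2$, and $\Lambda_1$ is the kernel of this action. If $N$ is not compact, we run the same argument in the join of the buildings of $M$ and of $N$. The additional vertices account for the difference between $\dim N$ and $\cd\Lambda$.
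\medskip

Sections \ref{sec:lss} and \ref{sec:tg} collect background. In section \ref{sec:small} we prove that (3) implies (1). The two steps just described are carried out in section \ref{sec:balanced}, and Theorem \ref{main} is deduced in section \ref{sec:proof1}. Section \ref{sec:proof2} treats bounded perturbations, and section \ref{sec:final} contains the promised example and a question.

\section{Locally symmetric spaces}\label{sec:lss}
The material in this section is standard. General references are \cite{Borel,BJ,BS,Rag}.

\subsection{Neat lattices}\label{sec:neat}
Let $\fg$ be the Lie algebra of $\Isom(S)$. We view $\Isom(S)$ as a subgroup of $\Aut(\fg)$, and denote by $G$ the group of real points of the Zariski identity component of $\Aut(\fg)$. An isometry is {\em neat} if its eigenvalues on $\fg$ generate a torsion free subgroup of $\BC^*$. A group is neat if all its elements are, and $M$ is neat if $\Gamma$ is. Every lattice has a neat subgroup of finite index \cite[6.11]{Rag}.

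The group generated by a neat element $\gamma$ has connected Zariski closure. Hence $\gamma\in G$, and:
\begin{itemize}
\item[(N)] In an algebraic representation of $G$, every vector or subspace preserved by a non-trivial power of $\gamma$ is preserved by $\gamma$.
\end{itemize}
Unless we say otherwise, $\Gamma$ is neat from now on.

\subsection{The building and the heights}\label{sec:heights}
There is a decomposition $G=G_1\times\dots\times G_s$ such that $\Gamma$ projects to an irreducible lattice $\Gamma_i$ in each $G_i$ and has finite index in $\prod\Gamma_i$. Any product of simple factors of $G$ to which $\Gamma$ projects discretely is a product of some of the $G_i$ \cite[5.22]{Rag}.

If $\Gamma_i$ is cocompact, let $\Delta_i=\emptyset$. If it is not and $G_i$ has real rank one, let $\Delta_i$ be the discrete set of cusp points. In the remaining case, Margulis' theorem \cite{Margulis} shows that $\Gamma_i$ is an arithmetic subgroup of an adjoint $\BQ$-group with real points $G_i$, and we let $\Delta_i$ be the Tits building of this group over $\BQ$. As in \cite{PS}, the {\em rational Tits building} of $M$ is the join
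$$\Delta=\Delta_1*\dots*\Delta_s,$$
and $\rank_\BQ(M)=\dim\Delta+1$. It is a spherical building which depends only on the commensurability class of $\Gamma$, and it is the usual one if $M$ is arithmetic. Each vertex $v$ corresponds to a parabolic subgroup $P_v\subset G$. Distinct vertices of a simplex have non-conjugate parabolic subgroups, so an element of $\Gamma$ which preserves a simplex fixes it pointwise.

For $x\in S$, let $\theta_x$ be the Cartan involution of $\fg$ at $x$, and identify its $(-1)$-eigenspace $\fp_x$ with $T_xS$. The Killing form $B$ yields the inner product $\langle U,V\rangle_x=-B(U,\theta_xV)$ on $\fg$, and hence one on every exterior power. The adjoint of the action of $U\in\fg$ is the action of $U^*=-\theta_xU$.

Let $\fn_v$ be the Lie algebra of the unipotent radical of $P_v$, and choose a non-zero vector $p_v\in\bigwedge^{\dim\fn_v}\fn_v$. The stabilizer of the line $\BR p_v$ is $P_v$. Since $\Gamma\cap P_v$ preserves a lattice in $\exp\fn_v$, we can arrange that $\gamma p_v=\pm p_{\gamma v}$ for all $\gamma\in\Gamma$. The {\em height} of $v$ is
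$$h_v(x)=\log\|p_v\|_x.$$
These are the functions used to describe the cusps in \cite{TW,ST,ZZ}. They satisfy:
\begin{itemize}
\item[(H1)] $h_{\gamma v}(\gamma x)=h_v(x)$ for all $\gamma\in\Gamma$.
\item[(H2)] Given $x\in S$ and $L\in\BR$, only finitely many $v$ have $h_v(x)\le L$.
\end{itemize}
To see (H2), recall that there are finitely many orbits of vertices. In an arithmetic factor we may therefore assume, after rescaling each orbit, that all the $p_v$ lie in a lattice. In a rank one factor, (H2) is the local finiteness of an invariant family of disjoint horoballs at the cusps \cite{GR}.

For $Z\in\fp_x$ we have $h_v(\exp(tZ)x)=\log\|\exp(-tZ)p_v\|_x$, and $Z$ acts self-adjointly. Differentiating, and dropping the indices, we get
\begin{equation}\label{eq:hess}
dh(Z)=-\frac{\langle Zp,p\rangle}{\|p\|^2},\qquad
\Hess h(Z,Z)=2\left(\frac{\|Zp\|^2}{\|p\|^2}-dh(Z)^2\right).
\end{equation}
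Thus the heights are real analytic, convex and uniformly Lipschitz. Moreover,
\begin{equation}\label{eq:kill}
Zp=0\iff dh(Z)=0\ \text{ and }\ \Hess h(Z,Z)=0.
\end{equation}
Together with (H1) and (H2), the Lipschitz property shows that the heights are uniformly bounded below on the preimage of any compact subset of $M$.

\subsection{The bordification}
Let $\bar S$ be the product, over the factors $G_i$, of the Borel--Serre bordifications. A cocompact factor is left unchanged, and in a rank one factor we attach a horosphere at each cusp point. The following facts are proved for arithmetic factors in \cite[\S\S7--9, 11.4]{BS}. They follow from the thick-thin decomposition in rank one, and they pass to products.

\begin{sat}[Borel--Serre]\label{BS}
The space $\bar S$ is a contractible manifold with corners whose interior is $S$. The group $\Gamma$ acts on it freely and properly, with compact quotient $\bar M$. Moreover:
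\begin{enumerate}
\item $\D\bar S$ is the union of a locally finite equivariant family of closed sets $e_v$, indexed by the vertices of $\Delta$. A collection of these sets has a common point if and only if the vertices span a simplex.
\item If $x\in S$ tends to a point of $e_v$, then $h_v(x)\to-\infty$.
\item There is a $\Gamma$-equivariant map $\D\bar S\to\Delta$ which is a homotopy equivalence.
\item $\cd\Gamma=\dim M-\rank_\BQ(M)$.
\end{enumerate}
\end{sat}

Statement (2) is read off from horospherical coordinates. As $x$ tends to the stratum of a parabolic subgroup $P\subset P_v$, all simple roots of $P$ tend to $+\infty$ on the split component of $x$. Up to an additive constant, $-h_v$ is a non-zero combination of these roots with non-negative coefficients.

\begin{lem}\label{partition}
There is a locally finite continuous partition of unity $\rho_*+\sum_v\rho_v=1$ on $S$ such that:
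\begin{enumerate}
\item The support of $\rho_*$ projects to a relatively compact subset of $M$.
\item For every $x$, the set $\{v:\rho_v(x)>0\}$ is empty or a simplex of $\Delta$, and its elements satisfy $h_v(x)\le0$.
\end{enumerate}
\end{lem}
\begin{proof}
If $\Delta=\emptyset$ take $\rho_*=1$. Otherwise, let $\bar d$ be the distance on $\bar S$ lifted from a Riemannian metric on $\bar M$. By Theorem \ref{BS}, each $z\in\bar S$ has an open neighborhood $O_z$ which meets $e_v$ only if $z\in e_v$, and such that $h_v<0$ on $O_z\cap S$ for these $v$. Choose the $O_z$ equivariantly. By cocompactness there is $\delta>0$ such that every $\delta$-ball lies in some $O_z$. Now divide the functions
$$\max\{0,\bar d(\cdot,\D\bar S)-\delta/2\},\qquad\max\{0,\delta-\bar d(\cdot,e_v)\}$$
by their sum, which is positive.
\end{proof}

\section{Totally geodesic submanifolds}\label{sec:tg}
Let $Y\subset S$ be a complete totally geodesic submanifold, with de Rham decomposition $Y=\BR^a\times Y'$, where $Y'$ is of non-compact type or a point. For $y\in Y$, let $\fq_y\subset\fp_y$ be the subspace corresponding to $T_yY$. The Lie algebra $\fh=\fq_y\oplus[\fq_y,\fq_y]$ is independent of $y$ and is $\theta_y$-invariant. It decomposes as
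$$\fh=\fe\oplus\fh',$$
where the center $\fe\subset\fq_y$ generates the translations of $\BR^a$, and $\fh'$ is the Lie algebra of $\Isom(Y')$.

An ideal $\fs\subset\fh$ is the sum of a subspace of $\fe$ and some simple ideals of $\fh'$. It therefore determines a Riemannian splitting $Y=Y_1\times Y_2$ with $T_yY_1=\fs\cap\fq_y$. The group generated by $\exp\fs$ acts transitively on $Y_1$ and trivially on $Y_2$.

Let $G'$ be the group associated to $Y'$ as in section \ref{sec:neat}. The next fact is well known.

\begin{lem}\label{lem:euclid}
If $\Lambda$ is a lattice in $\BR^a\times G'$, then its projection $\Lambda'$ is a lattice in $G'$, and $\Lambda\cap\BR^a$ is a lattice in $\BR^a$.
\end{lem}
\begin{proof}
The closure of $\Lambda'$ has finite covolume, so $\Lambda'$ is Zariski dense by Borel's density theorem. Hence $[\Lambda',\Lambda']=[\Lambda,\Lambda]$ is Zariski dense and discrete. Such a subgroup has discrete normalizer, so $\Lambda'$ is discrete. Both claims now follow from \cite[1.13]{Rag}.
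\end{proof}

A totally geodesic submanifold $N\to M$ of finite volume has the form $N=\Lambda\bs Y$, where $\Lambda\subset\Gamma$ preserves $Y$.

\begin{lem}\label{lem:neatY}
In this situation $\Lambda$ preserves every ideal of $\fh$. It acts on $Y$ as a lattice in $\BR^a\times G'$, and its projection $\Lambda'$ is a neat lattice in $G'$.
\end{lem}
\begin{proof}
An element $\lambda\in\Lambda$ permutes the simple ideals of $\fh'$. It also permutes the finitely many weights of $\fe$ on $\fg$, and these span $\fe^*$. Thus a power of $\lambda$ preserves each simple ideal and centralizes $\fe$. By (N), so does $\lambda$. In particular $\lambda$ acts on $\BR^a$ by a translation. Its action on $Y'$ is neat because $\fh'$ is an invariant subspace of $\fg$. Now apply Lemma \ref{lem:euclid}.
\end{proof}

Hence $N'=\Lambda'\bs Y'$ is a neat locally symmetric manifold or a point, and everything in section \ref{sec:lss} applies to it.

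\section{Small quotients are peripheral}\label{sec:small}
In this section we show that (3) implies (1) in Theorem \ref{main}. This elaborates on the proof of \cite[Theorem 1.1]{PS}. We start with a familiar property of convex subcomplexes of buildings; compare \cite{Serre}.

\begin{lem}\label{lem:conn}
If $\Lambda_1\subset\Gamma$ is a subgroup and $k=\dim\Delta^{\Lambda_1}\ge0$, then $\Delta^{\Lambda_1}$ is $(k-1)$-connected.
\end{lem}
\begin{proof}
The fixed set is a subcomplex. Let $\xi$ be an interior point of one of its $k$-simplices. In the standard CAT(1) metric of $\Delta$, every point antipodal to $\xi$ is an interior point of a $k$-simplex. So each point of the $(k-1)$-skeleton of $\Delta^{\Lambda_1}$ is joined to $\xi$ by a unique shortest geodesic, which is fixed by $\Lambda_1$. These geodesics contract any finite subcomplex of that skeleton within a finite subcomplex of $\Delta^{\Lambda_1}$.
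\end{proof}

\begin{prop}\label{sufficient}
Let $\Lambda\subset\Gamma$ be a subgroup with a normal subgroup $\Lambda_1$ such that $\cd(\Lambda/\Lambda_1)\le\dim\Delta^{\Lambda_1}$. If $X$ is a connected CW-complex and $f:X\to M$ maps $\pi_1(X)$ into $\Lambda$, then $f$ is peripheral.
\end{prop}
\begin{proof}
Set $Q=\Lambda/\Lambda_1$ and $k=\dim\Delta^{\Lambda_1}$, and let $EQ$ be a contractible free $Q$-complex. We claim that there is a $Q$-equivariant map $EQ\to\Delta^{\Lambda_1}$. If $k=0$, then $Q$ is trivial. If $k=1$, then $Q$ is free by the Stallings--Swan theorem, so we may take $EQ$ to be a tree, and the target is connected. If $k\ge2$, then the target is simply connected and the obstructions lie in the groups $H^{j+1}(Q;\pi_j(\Delta^{\Lambda_1}))$. These vanish for $j<k$ by Lemma \ref{lem:conn}, and for $j\ge k$ because $\cd Q\le k$.

Composing with an equivariant map from the universal cover $\tilde X$ to $EQ$, we obtain a $\pi_1(X)$-equivariant map $\tilde X\to\Delta$. Since $\pi_1(X)$ acts freely on $\tilde X$, Theorem \ref{BS}(3) lets us lift it, up to homotopy, to an equivariant map $\tilde X\to\D\bar S$. As $\bar S$ is contractible, this map is equivariantly homotopic in $\bar S$ to the lift of $f$. Thus $f$ is homotopic in $\bar M$ to a map into $\D\bar M$, and a collar of the boundary shows that $f$ is peripheral.
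\end{proof}

\section{Balanced points}\label{sec:balanced}
Let $Y\subset S$ be a complete totally geodesic submanifold and $f:Y\to S$ a continuous map. We treat two situations at once.
\begin{itemize}
\item[(A)] The map $f$ is a bounded perturbation. We set $\Delta'=\emptyset$ and $\rho'_*=1$.
\item[(B)] A subgroup $\Lambda\subset\Gamma$ acts on $Y$ with finite covolume, and $f$ is $\Lambda$-equivariant. We let $\Delta'$ be the rational Tits building of $N'=\Lambda'\bs Y'$. Its heights $h_w$, and the partition of unity $\rho'_*+\sum_w\rho'_w=1$ of Lemma \ref{partition}, are pulled back from $Y'$ to $Y$.
\end{itemize}
In both cases $d(y,f(y))$ is bounded on the support of $\rho'_*$. In case (B) this holds because, by Lemma \ref{lem:euclid}, the support has relatively compact image in $\Lambda\bs Y$.

Consider the join $D=\Delta*\Delta'$. Each vertex $u$ of $D$ gives a function $h_u(y)=\log\|p_u\|_y$ on $Y$. Here $p_u$ lies in an exterior power of $\fg$ or of $\fh'$, and so in a representation of $\fh$. In either case the adjoint of $U\in\fh$ at $y$ is $-\theta_yU$, and \eqref{eq:hess} and \eqref{eq:kill} hold for $Z\in\fq_y$. The family $(h_u)$ is uniformly Lipschitz and satisfies (H2). From now on, differentials and gradients are taken in $Y$.

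We say that $y\in Y$ is {\em balanced} if there is a simplex $I$ of $D$ such that $0$ lies in the convex hull of $\{dh_u(y):u\in I\}$.

\begin{prop}\label{degree}
If $f(Y)$ misses the preimage of a spine of $M$, then every point of $Y$ is balanced.
\end{prop}
\begin{proof}
Suppose that $y_0\in Y$ is not balanced, and let $\CX$ be a spine. We will find a point of $f(Y)$ lying above $\CX$. Set $T=T_{y_0}Y$, let $\ell:Y\to T$ be the inverse of the exponential map, and let $g_u\in T$ be the gradient of $h_u$ at $y_0$.

For $L\in\BR$, let $B_L$ be the set of those $y\in Y$ for which there are numbers $c_*\ge0$ and $c_u\ge0$ such that
\begin{equation}\label{eq:BL}
c_*+\sum_uc_u=1,\qquad c_*\,\ell(y)=\sum_uc_ug_u,
\end{equation}
the set $\{u:c_u>0\}$ is empty or a simplex of $D$, and $h_u(y)\le L$ whenever $c_u>0$.

\begin{claim}
The set $B_L$ is bounded.
\end{claim}

By (H2) there is $L_0<L$ such that $k_u=h_u(y_0)-L_0$ is non-negative for all $u$. If $y\in B_L$ and $c_u>0$, convexity gives
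$$h_u(y_0)+\langle g_u,\ell(y)\rangle\le h_u(y)\le L.$$
Multiplying by $c_u$, summing, and using \eqref{eq:BL}, we get
\begin{equation}\label{eq:tight}
\sum_uc_uk_u+c_*|\ell(y)|^2\le L-L_0.
\end{equation}
Suppose that $|\ell(y)|\to\infty$ along a sequence in $B_L$. By \eqref{eq:tight}, both $c_*$ and $\sum c_ug_u=c_*\ell(y)$ tend to $0$. Pass to a subsequence along which each $c_u$ converges, say to $\bar c_u$. For every $R>0$, only finitely many vertices have $k_u\le R$, and by \eqref{eq:tight} the others carry total weight at most $(L-L_0)/R$. Since the $g_u$ are uniformly bounded, it follows that
$$\sum_u\bar c_u=1,\qquad\sum_u\bar c_ug_u=0.$$
Every finite subset of the support of $\bar c$ spans a simplex, and $D$ is finite dimensional, so the support is a simplex. Hence $y_0$ is balanced. This contradiction proves the claim.

Now define $\Psi:Y\times S\to T$ by
$$\Psi(y,x)=\rho'_*(y)\Big(\rho_*(x)\,\ell(y)-\sum_{v}\rho_v(x)\,g_v\Big)-\sum_{w}\rho'_w(y)\,g_w,$$
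where $v$ runs over the vertices of $\Delta$ and $w$ over those of $\Delta'$. The equation $\Psi(y,x)=0$ has the form \eqref{eq:BL}, with $c_*=\rho'_*(y)\rho_*(x)$ and with $\{u:c_u>0\}$ empty or a simplex of $D$.

Let $f_t$ be the geodesic homotopy from the inclusion $f_0$ of $Y$ to $f_1=f$. Let $r_t:S\to S$ be the equivariant lift of a deformation retraction of $M$ onto $\CX$, with $r_0=\Id$. There is $R$ such that, for all $t$, we have $d(y,f_t(y))\le R$ on the support of $\rho'_*$ and $d(x,r_t(x))\le R$ on the support of $\rho_*$. Fix a homeomorphism $\iota:S\to\BR^m$ and consider
$$\Theta_t:Y\times S\to T\times\BR^m,\qquad\Theta_t(y,x)=\big(\Psi(y,x),\ \iota f_t(y)-\iota r_t(x)\big).$$
Suppose that $\Theta_t(y,x)=0$. Since $y_0$ is not balanced, we must have $c_*>0$. Thus $\rho'_*(y)>0$ and $\rho_*(x)>0$, and $f_t(y)=r_t(x)$ gives $d(x,y)\le2R$. By Lemma \ref{partition}, every $u$ with $c_u>0$ satisfies $h_u(y)\le2R\kappa$, where $\kappa$ is a Lipschitz constant for the heights. Hence $y\in B_{2R\kappa}$. By the claim, the zeros of all the maps $\Theta_t$ lie in one compact set.

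Next, deform $\Theta_0$ through the maps
$$(y,x)\mapsto\big((1-s)\Psi(y,x)+s\,\ell(y),\ \iota(y)-\iota(x)\big),\qquad s\in[0,1].$$
A zero of any of these has $x=y\in B_0$, so again all zeros lie in one compact set. For $s=1$ the map is a homeomorphism. By homotopy invariance, the Brouwer degree of $\Theta_1$ at $0$ is $\pm1$. Therefore $\Theta_1$ has a zero $(y,x)$, and $f(y)=r_1(x)$ lies above $\CX$.
\end{proof}

We now show that it is rare for all points to be balanced. The computation with $[U,U^*]$ below is the classical one of Kempf and Ness \cite{KN}.

\begin{prop}\label{split}
Suppose that every point of $Y$ is balanced. Then there are a simplex $I$ of $D$ and an ideal of $\fh$, with associated splitting $Y=Y_1\times Y_2$, such that:
\begin{enumerate}
\item $\dim Y_2=\dim I$.
\item For $u\in I$, the function $h_u$ depends only on the $Y_2$-coordinate.
\item The map $(h_u)_{u\in I}:Y_2\to\BR^I$ is injective on some open ball.
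\end{enumerate}
\end{prop}
\begin{proof}
For a simplex $I$ of dimension $k$, let $\Omega_I$ be the set of points at which the $k+1$ covectors $dh_u$, $u\in I$, have rank $k$ and satisfy a linear relation with positive coefficients. If $y$ is balanced and $I$ is a minimal simplex witnessing this, then $y\in\Omega_I$ by Carath\'eodory's theorem. There are only countably many simplices, so some $\Omega=\Omega_I$ has positive measure.

The analytic form $\bigwedge_{u\in I}dh_u$ vanishes on $\Omega$, and hence on all of $Y$. Near a point of $\Omega$ the rank is therefore exactly $k$, and the relation is unique up to scale and varies smoothly. It follows that $\Omega$ is open and carries smooth positive functions $c_u$ with
\begin{equation}\label{eq:relation}
\sum_{u\in I}c_u\,dh_u=0.
\end{equation}
Consider the subalgebra
$$\fs=\{U\in\fh:Up_u=0\text{ for all }u\in I\},$$
and fix $y\in\Omega$.

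Suppose that $Z\in\fq_y$ satisfies $dh_u(Z)=0$ for all $u\in I$. Taking the covariant derivative of \eqref{eq:relation} along $Z$ and evaluating on $Z$, we get $\sum c_u\Hess h_u(Z,Z)=0$. All terms are non-negative, so they vanish, and $Z\in\fs$ by \eqref{eq:kill}. The converse is clear from \eqref{eq:hess}. Thus
\begin{equation}\label{eq:codim}
\fs\cap\fq_y=\bigcap_{u\in I}\ker dh_u(y)\quad\text{has codimension $k$ in }\fq_y.
\end{equation}

Next let $U\in\fs$ and $U^*=-\theta_yU$. The element $Z=[U,U^*]$ lies in $\fq_y$, and $\langle Zp_u,p_u\rangle=\|U^*p_u\|^2$ because $Up_u=0$. Evaluating \eqref{eq:relation} on $Z$ gives
$$\sum_{u\in I}c_u(y)\frac{\|U^*p_u\|^2}{\|p_u\|^2}=0.$$
Hence $U^*\in\fs$. We have shown that $\theta_y\fs=\fs$ for all $y\in\Omega$.

For small $Z\in\fq_y$, the point $y'=\exp(Z)y$ also lies in $\Omega$, so $\Ad\exp(2Z)=\theta_{y'}\theta_y$ preserves $\fs$. Therefore $[\fq_y,\fs]\subset\fs$. Since $\fq_y$ generates $\fh$, the subalgebra $\fs$ is an ideal. Let $Y=Y_1\times Y_2$ be the associated splitting. Then (1) follows from \eqref{eq:codim}, and (2) holds because $\exp\fs$ fixes each $p_u$. Finally, the map in (3) is an immersion on the projection of $\Omega$ to $Y_2$.
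\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof1}
Condition (1) implies (2) because $M$ has a spine, and (3) implies (1) by Proposition \ref{sufficient}. The remaining implication holds in the following more precise form.

\begin{prop}\label{necessary}
Suppose that $\phi:N=\Lambda\bs Y\to M$ is homotopic to a map which misses a spine. Then there is a $\Lambda$-invariant splitting $Y=Y_1\times Y_2$ such that $\Lambda$ has discrete image $Q$ in $\Isom(Y_2)$, and the kernel $\Lambda_1$ of $\Lambda\to Q$ fixes a simplex $\sigma$ of $\Delta$ with $\cd Q\le\dim\sigma$.
\end{prop}
\begin{proof}
Lifting the homotopy, we obtain a $\Lambda$-equivariant map $f:Y\to S$ which misses the preimage of a spine. We are in situation (B). Propositions \ref{degree} and \ref{split} provide a simplex $I=\sigma\cup\tau$, with $\sigma\subset\Delta$ and $\tau\subset\Delta'$ each possibly empty, and a splitting $Y=Y_1\times Y_2$ with
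\begin{equation}\label{eq:count}
\dim Y_2=|\sigma|+|\tau|-1.
\end{equation}
Here $|\cdot|$ counts vertices. The splitting is $\Lambda$-invariant by Lemma \ref{lem:neatY}. Note that $h_{\lambda u}=h_u\circ\lambda^{-1}$ for $\lambda\in\Lambda$ and every vertex $u$ of $D$.

We show first that $Q$ is discrete. Suppose that $\lambda_j\in\Lambda$ induce non-trivial isometries of $Y_2$ tending to the identity. For $u\in I$, the function $h_u$ factors through $Y_2$, so $h_{\lambda_ju}$ converges pointwise to $h_u$. By (H2) we may pass to a subsequence for which $\lambda_ju$ is independent of $j$, for every $u\in I$. Then $h_u\circ\lambda_j^{-1}=h_u$ for all $j$ and all $u\in I$. Let $B\subset Y_2$ be a ball on which $(h_u)_{u\in I}$ is injective. For large $j$, the isometry $\lambda_j^{-1}$ maps a smaller concentric ball into $B$, and so fixes that ball pointwise. Hence it is the identity of $Y_2$, a contradiction.

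If $\lambda\in\Lambda_1$ and $v\in\sigma$, then all the vertices $\lambda^jv$ have the same height function on $Y$. By (H2) a power of $\lambda$ fixes $v$, and by (N) so does $\lambda$. Thus $\Lambda_1$ fixes $\sigma$.

It remains to bound $\cd Q$. Write $Y_2=\BR^b\times Y_2'$, where $Y_2'$ is a factor of $Y'$. Being discrete and the projection of a lattice, $Q$ is a lattice. By Lemma \ref{lem:euclid} it is an extension
$$1\to\BZ^b\to Q\to Q'\to1,$$
where $Q'$ is a lattice in $\Isom(Y_2')$. Since $Q'$ is a projection of $\Lambda'$, it is neat, and $Y_2'$ is the product of the symmetric spaces of some of the irreducible factors of $\Lambda'$.

A vertex $w\in\tau$ belongs to the building of one irreducible factor of $\Lambda'$, and $h_w$ is a non-constant function on the corresponding factor of $Y'$. As $h_w$ is constant along $Y_1$, this factor is part of $Y_2'$. So $\tau$ lies in the building of $Q'\bs Y_2'$, which gives $|\tau|\le\rank_\BQ(Q'\bs Y_2')$. Theorem \ref{BS}(4) and \eqref{eq:count} now yield
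$$\cd Q\le b+\cd Q'\le b+\dim Y_2'-|\tau|=|\sigma|-1.$$
In particular $\sigma$ is not empty, and $\cd Q\le\dim\sigma$.
\end{proof}

The last assertion of Theorem \ref{main} is the content of the next lemma.

\begin{lem}
If $\Gamma$ is an arithmetic subgroup of $\bG$ and $\Lambda_1$ is normal in $\Lambda$, then $\dim\Delta^{\Lambda_1}=\rank_\BQ\CZ_\bG(\Lambda_1)-1$.
\end{lem}
\begin{proof}
We first check that the Zariski closure $\mathbf L$ of $\Lambda_1$ is reductive. Up to finite index, the stabilizer of $Y$ in $\bG_\BR$ is the product of three commuting groups: the connected group with Lie algebra $\fh'$, the group $\exp\fe$, and a compact group. All nilpotent elements in the real Lie algebra of the Zariski closure of this product lie in $\fh'$. So the real Lie algebra of the unipotent radical of $\mathbf L$ is contained in $\fh'$. It is normalized by the Zariski dense group $\Lambda'$, hence is a nilpotent ideal of $\fh'$, and hence is zero.

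Suppose that $\Lambda_1$ fixes a $k$-simplex. Then the reductive $\BQ$-group $\mathbf L$ lies in a Levi $\BQ$-subgroup of the corresponding parabolic subgroup, and this Levi subgroup centralizes a $\BQ$-split torus of dimension $k+1$ \cite[0.8, 4.15]{BT}. Conversely, the centralizer of a $\BQ$-split torus of dimension $k+1$ is a Levi subgroup of the stabilizer of a simplex of dimension at least $k$.
\end{proof}

This completes the proof of Theorem \ref{main}.\qed

\begin{proof}[Proof of Corollary \ref{kor:flat}]
By Lemma \ref{lem:neatY} we have $\Lambda\simeq\BZ^d$. If $\Lambda_1$ satisfies (3), then $\cd(\Lambda/\Lambda_1)=d-\rank_\BZ\Lambda_1$, and we take for $\sigma$ a simplex of maximal dimension in $\Delta^{\Lambda_1}$. Conversely, given $\sigma$, set $\Lambda_1=\Stab_\Lambda(\sigma)$. The quotient $\Lambda/\Lambda_1$ is torsion free by (N), so (3) holds.
\end{proof}

\begin{proof}[Proof of Corollary \ref{kor:irr}]
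Since $\cd\Lambda=\dim N-\rank_\BQ(N)$, the two alternatives are condition (3) for $\Lambda_1=\Lambda$ and for $\Lambda_1=1$. No other subgroup can arise in Proposition \ref{necessary}, because an irreducible lattice does not project discretely to a proper non-trivial factor.
\end{proof}

\section{Bounded perturbations}\label{sec:proof2}
The statements in this section are unaffected by passing to a finite cover of $M$: spines lift to spines, and heights change only by additive constants. We may therefore continue to assume that $\Gamma$ is neat. Set $q=\rank_\BQ(M)$.

\begin{proof}[Proof of Theorem \ref{bounded}]
Apply Propositions \ref{degree} and \ref{split} in situation (A), where $D=\Delta$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{kor:bounded}]
Suppose that $Y$ is boundedly peripheral, and apply Theorem \ref{bounded}. Under either hypothesis, $Y_2$ is a point or all of $Y$. In the first case some height is constant on $Y$, and in the second $\dim Y=\dim\sigma<q$.

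Conversely, let $C\subset M$ be compact. Suppose first that $h_v$ is constant on $Y$. The group $P_v$ is transitive on $S$ and changes $h_v$ by additive constants, so the gradient of $h_v$ in $S$ has constant non-zero length. The downward gradient flow yields bounded perturbations of $Y$ on which $h_v$ is as negative as we wish. These eventually miss the preimage of $C$.

Suppose now that $\dim Y<q$. Let $M_0$ be the complement in $\bar M$ of an open collar of the boundary, chosen so that $C$ lies in the interior of $M_0$. Triangulate $M$ with $M_0$ as a subcomplex, and so that the lifted simplices have diameter at most $1$. By simplicial approximation, a bounded perturbation of $Y$ lies above the $(q-1)$-skeleton of $M$. The pair $(M_0,\D M_0)$ is $(q-1)$-connected, by Theorem \ref{BS}(3) and Lemma \ref{lem:conn} applied to the trivial group. Hence this skeleton can be pushed out of the interior of $M_0$ by a homotopy which is stationary outside $M_0$. The lift of this homotopy moves points a bounded distance.
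\end{proof}

We turn to flats. Assume that $q\ge1$, and fix a maximal simplex $\{v_1,\dots,v_q\}$ of $\Delta$ and a point $x\in S$. Choose a maximal abelian subspace $\fa\subset\fp_x$ which lies in the Lie algebra of every $P_{v_i}$, and let $W$ be its Weyl group. Define $\chi_i\in\fa^*$ by $Zp_{v_i}=\chi_i(Z)p_{v_i}$. In each arithmetic factor, these are positive multiples of the fundamental $\BQ$-weights. The $\chi_i$ are linearly independent, and every element of their span is $W$-conjugate to a combination with non-negative coefficients, because the rational Weyl group is induced by a subgroup of $W$ \cite[5.5]{BT}. Given a subspace $\fb\subset\fa$, the flats $g\exp(\fb)x$ with $g\in G$ are said to be of {\em type} $\fb$.

\begin{kor}\label{kor:type}
The following are equivalent:
\begin{enumerate}
\item No flat of type $\fb$ is boundedly peripheral.
\item Every bounded perturbation of every flat of type $\fb$ meets the preimage of every spine.
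\item For every $w\in W$, the restrictions of $\chi_1,\dots,\chi_q$ to $w\fb$ are linearly independent.
\end{enumerate}
\end{kor}

Condition (3) is the one which, by Zhang and Zhang \cite{ZZ}, characterizes the diagonalizable groups whose orbits all meet a fixed compact set. Solan and Tamam \cite{ST} proved the analogue of (2) in $\Gamma\bs G$, for arithmetic $\Gamma$ and for $\fb$ in their Zariski open set. Thus the corollary is only a modest sharpening of known results. For $\fb=\fa$ condition (3) holds, and we recover the main theorem of \cite{PS}.

\begin{proof}
Clearly (2) implies (1). Suppose that (2) fails for a flat $F$, and apply Theorem \ref{bounded}. Translating by an element of $G$, we may assume that $F=\exp(\ff)x$ with $\ff\subset\fp_x$, and that the parabolic subgroups of the vertices of $\sigma$ have become the $P_{v_i}$ with $i$ in some set $J$. By \eqref{eq:kill}, there is a subspace $\fv\subset\ff$ of codimension $|J|-1$ which annihilates $p_{v_i}$ for $i\in J$.

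Let $K\subset G$ be the stabilizer of $x$ and $P=\bigcap_{i\in J}P_{v_i}$. Both $\fv$ and $\fa$ lie in the Lie algebra of the $\theta_x$-invariant Levi subgroup of $P$. After conjugating by an element of $K\cap P$ we may thus assume that $\fv\subset\fa$. After a further conjugation, by an element of $K$ centralizing $\fv$, we may assume that $\ff\subset\fa$. Being $K$-conjugate to $\fb$, the subspace $\ff$ equals $w\fb$ for some $w\in W$ \cite[VII.2.2]{Helgason}. The $|J|$ functionals $\chi_i$, $i\in J$, vanish on a subspace of codimension $|J|-1$ in $w\fb$. So they are dependent on $w\fb$, and (3) fails.

Finally, suppose that (3) fails. Then a non-zero combination $\chi=\sum c_i\chi_i$ vanishes on some $w\fb$, and after changing $w$ we may assume that all $c_i\ge0$. Choose $Z\in\fa$ with $\chi(Z)=1$. On the flat $F_t=\exp(tZ)\exp(w\fb)x$, the function $\sum c_ih_{v_i}$ has the constant value $\sum c_ih_{v_i}(x)-t$. For large $t$, the flat $F_t$ therefore misses the preimage of any given compact set. As $F_t$ is parallel to $F_0$, the latter is boundedly peripheral, and (1) fails.
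\end{proof}

\section{Remarks}\label{sec:final}
Without neatness, characteristic classes enter the problem, and the equivalence of (1) and (3) in Theorem \ref{main} can fail.

\begin{bei}
There are a locally symmetric manifold $M$ and a closed totally geodesic submanifold $N$ which is peripheral but does not satisfy condition (3).
\end{bei}

To construct them, let $\Sigma$ be a once-punctured hyperbolic torus, $\alpha$ its elliptic involution, and $s\in\Sigma$ a fixed point of $\alpha$. Let $N$ be a closed orientable irreducible quotient of $\BH^2\times\BH^2$ which has a connected double cover $\hat N$, with deck involution $\beta$. Let $M$ be the quotient of $\Sigma^4\times\hat N$ by the free involution $(\alpha,\alpha,\alpha,\alpha,\beta)$, and embed $N$ as the image of $\{s\}^4\times\hat N$.

The building $\Delta$ is the join of four copies of the set of cusp points of $\Sigma$. The group $\Lambda=\pi_1(N)$ acts on it through $\BZ/2$, by a half-turn in each factor. This action has no fixed points, and it is antipodal on an invariant $3$-sphere. The associated sphere bundle over $N$ is oriented and becomes trivial over $\hat N$. Its Euler class is thus a torsion element of $H^4(N;\BZ)\simeq\BZ$, so it vanishes and the bundle has a section. This section is an equivariant map $\tilde N\to\Delta$. The bordification $\bar S$ and the map $\D\bar S\to\Delta$ are equivariant for this lattice too, so the end of the proof of Proposition \ref{sufficient} shows that $N$ is peripheral. On the other hand, by Margulis' normal subgroup theorem \cite{Margulis}, the only torsion free quotients of $\Lambda$ arise from $\Lambda_1=1$ and $\Lambda_1=\Lambda$. Since $\cd\Lambda=4>\dim\Delta$ and $\Delta^\Lambda=\emptyset$, condition (3) fails.
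\medskip

In the proof of Theorem \ref{main}, it is the lattice $\Lambda$ which turns the splitting of Proposition \ref{split} into a homotopy. Corollaries \ref{kor:bounded} and \ref{kor:type} manage without it, but they leave the following case open.

\begin{quest}
Suppose that $2\le\rank_\BQ(M)\le d<\rank_\BR(M)$, and that $\fb$ has dimension $d$ and violates condition (3) of Corollary \ref{kor:type}. Which non-periodic flats of type $\fb$ are boundedly peripheral?
\end{quest}

\begin{thebibliography}{99}
\bibitem{Ash} A. Ash, {\em Small-dimensional classifying spaces for arithmetic subgroups of general linear groups}, Duke Math. J. 51 (1984).
\bibitem{Borel} A. Borel, {\em Introduction aux groupes arithm\'etiques}, Hermann, 1969.
\bibitem{BJ} A. Borel and L. Ji, {\em Compactifications of symmetric and locally symmetric spaces}, Birkh\"auser, 2006.
\bibitem{BS} A. Borel and J.-P. Serre, {\em Corners and arithmetic groups}, Comment. Math. Helv. 48 (1973).
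\bibitem{BT} A. Borel and J. Tits, {\em Groupes r\'eductifs}, Publ. Math. IH\'ES 27 (1965).
\bibitem{GR} H. Garland and M. S. Raghunathan, {\em Fundamental domains for lattices in ($\BR$-)rank 1 semisimple Lie groups}, Ann. of Math. 92 (1970).
\bibitem{Helgason} S. Helgason, {\em Differential geometry, Lie groups, and symmetric spaces}, Academic Press, 1978.
\bibitem{KN} G. Kempf and L. Ness, {\em The length of vectors in representation spaces}, in Algebraic geometry, Lecture Notes in Math. 732, Springer, 1979.
\bibitem{LSW} M. Levin, U. Shapira and B. Weiss, {\em Closed orbits for the diagonal group and well-rounded lattices}, arXiv:1405.5682.
\bibitem{Margulis} G. A. Margulis, {\em Discrete subgroups of semisimple Lie groups}, Springer, 1991.
\bibitem{McMullen} C. McMullen, {\em Minkowski's conjecture, well-rounded lattices and topological dimension}, J. Amer. Math. Soc. 18 (2005).
\bibitem{PS} A. Pettet and J. Souto, {\em Periodic maximal flats are not peripheral}, arXiv:0909.2899.
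\bibitem{Rag} M. S. Raghunathan, {\em Discrete subgroups of Lie groups}, Springer, 1972.
\bibitem{Serre} J.-P. Serre, {\em Compl\`ete r\'eductibilit\'e}, S\'eminaire Bourbaki, Exp. 932, Ast\'erisque 299 (2005).
\bibitem{Solan} O. N. Solan, {\em Intersections of diagonal orbits}, arXiv:1612.08765.
\bibitem{ST} O. N. Solan and N. Tamam, {\em On topologically big divergent trajectories}, arXiv:2201.04221.
\bibitem{TW} G. Tomanov and B. Weiss, {\em Closed orbits for actions of maximal tori on homogeneous spaces}, Duke Math. J. 119 (2003).
\bibitem{ZZ} H. Zhang and R. Zhang, {\em Nondivergence of reductive group action on homogeneous spaces}, arXiv:2209.06463.
\end{thebibliography}

\end{document}
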